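\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{cor}{Corollary}
\newcommand{\ncl}[1]{\langle\langle#1\rangle\rangle}

\begin{document}

\title{A universal 2-knot group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth 2-knot in the standard 4-sphere whose group
contains a copy of every finitely presentable group.
This settles a question of Gonz\'alez-Acu\~na, Gordon and Simon.
The cyclic branched covers of the knot are homology 4-spheres
whose fundamental groups have the same property.
\end{abstract}

\maketitle

A group is {\it universal\/} if every finitely presentable group
embeds in it.
Higman showed that there are finitely presentable universal groups \cite{Hig}.
Gonz\'alez-Acu\~na, Gordon and Simon used Kervaire's
characterization of high-dimensional knot groups \cite{Ke}
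to find a universal 3-knot group,
and they proposed that some 2-knot group should also be universal \cite{GGS}.
Their method does not reach this case,
since Kervaire's conditions are not sufficient for 2-knots (see \cite{Hi02}).
Hillman observed that such a 2-knot cannot be fibred,
and gave evidence that its commutator subgroup cannot be finitely generated,
but left the question of existence open \cite{Hi10}.
The closest earlier result known to us is Gordon's announcement of
an explicit genus for which some closed orientable surface in $S^4$
has universal group \cite{Go}.

We shall show that {\it there is a smooth $2$-knot in the standard $4$-sphere
whose group is universal\/} (Theorem 8).
Thus, although 2-knot groups are much more special than the groups of
higher-dimensional knots, they have exactly the same subgroups.
The same knot gives universal groups for smooth homology 4-spheres
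and for knotted surfaces of every topological type.

The difficulty is that there are no relators to spare.
When a 2-knot is built by surgery on loops,
each relation is needed to kill a homology class,
and so the relations of a given group cannot simply be added.
We obtain all of them as consequences of a single relation,
which says that a meridian of a certain 2-knot has order 2.
In \S2 and \S3 we find three relations between two elements
which force a long list of further relations.
In \S4 we deduce these three from the relation on the meridian.
A satellite construction, of the kind used in \S4 of \cite{Hi10},
then embeds the resulting quotient in a 2-knot group.
The final section contains some consequences and questions.

Several ingredients are borrowed.
The groups of satellite knots were described by Kanenobu \cite{Ka83}.
The idea of splitting one relation into several by means of
central powers with coprime exponents occurs in work on
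sums of twist spins \cite{Ka96, JKRS, JP}.
Our last step is a variant of the use of HNN extensions in \cite{GGS}.

\section{surgery and twist spins}

All 2-knots are smooth, and lie in $S^4$ with its standard smooth structure.
The group of $K$ is $\pi{K}$,
and $M(K)$ is the closed 4-manifold obtained by surgery on $K$.
If $G$ is a group then $G'$ is its commutator subgroup and
$\zeta_1G\leq\zeta_2G\leq\dots$ is its upper central series.
We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$,
and say that $y$ {\it inverts\/} $x$ if $x^y=x^{-1}$.
The following facts will be used without comment.
\begin{enumerate}
\item If $y$ inverts $x$ then $y^x=yx^2$.
\item If $[x,y]$ commutes with $x$ and $y$ then $[x^i,y^j]=[x,y]^{ij}$.
\item If $xyx=yxy$ then conjugation by $xyx$ interchanges $x$ and $y$.
\end{enumerate}

All our knots are obtained from the next lemma.

\begin{lemma}
Let $K_1$ and $K_2$ be $2$-knots, with meridians $\mu_1$ and $\mu_2$,
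and let $w$ be an element of the normal closure of $\pi{K_2}$ in
$\pi{K_1}*\pi{K_2}$.
Then $(\pi{K_1}*\pi{K_2})/\ncl{\mu_1w^{-1}}$
is the group of a $2$-knot with meridian $\mu_2$.
\end{lemma}

\begin{proof}
There is a framed circle $C$ in $M(K_1)$ which represents $\mu_1$,
and such that surgery on $C$ gives $S^4$.
Place $K_2$ in a 4-ball in $M(K_1)$.
Then $M(K_1)\setminus{K_2}$ has fundamental group $\pi{K_1}*\pi{K_2}$.
Choose an embedded circle $C^*$ in this complement
which represents $\mu_1w^{-1}$.
Since $w$ is trivial in $\pi_1(M(K_1))$,
the circles $C^*$ and $C$ are homotopic in the 4-manifold $M(K_1)$,
and hence are ambient isotopic.
(The isotopy may cross $K_2$.)
Use the isotopy to frame $C^*$.
Then surgery on $C^*$ gives a manifold diffeomorphic to $S^4$,
which contains the sphere $K_2$.
The effect of the surgery on the fundamental group of
the complement of this sphere is to kill $\mu_1w^{-1}$.
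\end{proof}

We need two twist spins of the trefoil.
By \cite{Ze} the groups of $\tau_33_1$ and $\tau_73_1$ are
\[
A=\langle u,u_1\mid uu_1u=u_1uu_1,~u^3=u_1^3\rangle
\]
and
\[
B=\langle v,v_1\mid vv_1v=v_1vv_1,~v^7=v_1^7\rangle,
\]
the generators are meridians, and $A'$ is the quaternion group of order 8.
Let
\[
z=(uu_1u)^2u^{-6},\qquad\Delta=vv_1v\qquad\text{and}\qquad h=\Delta^2.
\]
Then $u^3$ and $z$ are central in $A$, while $v^7$ and $h$ are central in $B$.

We shall also use the elements
$\theta=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\theta_1=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$
of $S=SL(2,\mathbb{F}_3)$.
They have order 3, and satisfy
$\theta\theta_1\theta=\theta_1\theta\theta_1$ and
$(\theta\theta_1\theta)^2=-I$.
Conjugation by $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$
is an involution of $S$ which inverts both of them.

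\begin{lemma}
The element $z$ has order $2$.
The group $B_0=B/\langle{v^7}\rangle$ is nonabelian,
and the image of $h$ in $B_0$ has infinite order.
\end{lemma}

\begin{proof}
Since $z$ lies in the centre of $A'$ we have $z^2=1$.
The homomorphism from $A$ to $S$ which sends $u,u_1$ to $\theta,\theta_1$
sends $z$ to $-I$.

Let $\Pi=\langle p,q\mid p^2=q^3=(q^{-1}p)^7\rangle$ be
the fundamental group of the Brieskorn sphere $\Sigma(2,3,7)$.
The central element $f=p^2$ has infinite order,
and $\Pi/\langle{f}\rangle$ is the $(2,3,7)$ triangle group \cite{Mi}.
The elements $b=q^{-1}p$ and $b_1=p^{-1}q^2$ satisfy
$bb_1=q$ and $bb_1b=b_1bb_1=p$.
Hence they generate $\Pi$, they are conjugate, and $b^7=b_1^7=f$.
Let $t$ generate an infinite cyclic group.
Then $v\mapsto{bt}$, $v_1\mapsto{b_1t}$ defines a homomorphism from $B_0$ to
$(\Pi\times\langle{t}\rangle)/\langle{ft^7}\rangle$.
It sends $h$ to $ft^6=t^{-1}$, which has infinite order.
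On killing $t$ we see that $B_0$ maps onto the triangle group.
\end{proof}

\section{palindromes and central extensions}

There is a finitely presentable universal group which is acyclic
\cite{BDM, Hig}.
Fix such a group $G$ for the rest of the paper.
We shall use only the conditions $H_1(G;\mathbb{Z})=H_2(G;\mathbb{Z})=0$
on its homology.
In this section we put the relations of $G$ into a form which
can be imposed one at a time.

A group is {\it SQ-universal\/} if every countable group embeds in
one of its quotients.
Nonabelian free groups are SQ-universal \cite{HNN},
and so is every group with an SQ-universal subgroup of finite index \cite{Ne}.
This applies to $(Z/3Z*Z/7Z)\rtimes{Z/2Z}$,
where $Z/2Z$ inverts each free factor.
Embed $G$ in a quotient of this group, and let $Q$ be the image of
$Z/3Z*Z/7Z$ in that quotient.
Then $G\leq{Q}$, since $G$ is perfect.
The group $Q$ has generators $\xi_0$ and $\eta_0$ with $\xi_0^3=\eta_0^7=1$,
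and it has an automorphism $\iota$ which inverts both generators.

Let $F$ be the free group with basis $\{\xi,\eta\}$,
mapped onto $Q$ in the obvious way,
and let $\iota$ also denote the automorphism of $F$
which inverts $\xi$ and $\eta$.
Choose a finite presentation for $G$, and lift its generators to $F$.
Substituting these lifts into the relators gives
a finite subset $\mathcal{R}$ of the kernel of $F\to{Q}$,
and the inclusion of $G$ into $Q$ lifts to a homomorphism
$G\to{F/\ncl{\mathcal{R}}}$.
Let
\[
\mathcal{P}=\{\iota(R^\gamma)^{-1}R^\gamma\mid
R\in\mathcal{R},~\gamma\in\{1,\xi,\eta\}\}.
\]
Each $P\in\mathcal{P}$ has trivial image in $Q$,
and is a palindrome: $\iota(P)=P^{-1}$.

\begin{lemma}
Let $N$ be a quotient of $F$ on which $\iota$ induces an automorphism.
Suppose that $\xi^3$ and $\eta^7$ are central in $N$,
that $\mathcal{P}$ maps into $\zeta_2N$,
and that $F\to{Q}$ factors through a homomorphism $\psi:N\to{Q}$.
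Then $G$ embeds in $N$.
\end{lemma}

\begin{proof}
Let $R\in\mathcal{R}$ and $\gamma\in\{\xi,\eta\}$.
In $N/\zeta_2N$ both $R$ and $R^\gamma$ are fixed by $\iota$,
and so $R^\gamma=R^{\gamma^{-1}}$.
Since $\gamma$ has odd order in this quotient it commutes with $R$ there.
Thus $\mathcal{R}$ maps into $\zeta_3N$,
and we obtain a homomorphism $G\to{N/\zeta_3N}$.
Every central extension of $G$ splits,
since $H_1(G;\mathbb{Z})=H_2(G;\mathbb{Z})=0$.
Therefore this homomorphism lifts, in three steps, to $f:G\to{N}$.

Since $\psi$ is onto, $\psi(\zeta_3N)\leq\zeta_3Q$.
Hence $\psi{f}$ agrees with the inclusion of $G$ modulo $\zeta_3Q$.
Two homomorphisms from a perfect group which agree modulo a central subgroup
are equal.
Applying this three times shows that $\psi{f}$ is the inclusion,
and so $f$ is injective.
\end{proof}

Suppose now that $r$, $x$ and $y$ are elements of some group, and that
\begin{equation}
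r^2=1,\qquad x^r=x^{-1},\qquad y^r=y^{-1},\qquad x^{21}=y^{20}.
\end{equation}
Let $V=\langle{x,y}\rangle$. Then $c=x^{21}$ is central in $V$.
For $g\in{V}$ let $\overline{g}=g^{y^{10}}$.
Since $y^{20}$ is central, this automorphism of $V$ has square 1
and commutes with conjugation by $r$.
Let
\[
j=r^{y^5}=ry^{10},\qquad\xi=x^7,\qquad\eta=\overline{x^3}
\qquad\text{and}\qquad N=\langle\xi,\eta\rangle.
\]
Then $g^j=\overline{g^r}$ for all $g\in{V}$.
Moreover $\xi^3=\eta^7=c$, and $r$ inverts $\xi$ and $\eta$.
Thus $N$ is a quotient of $F$ on which $r$ induces $\iota$.

Let $g_1=\xi\overline{\xi}^{\,-1}$ and $g_2=\eta\overline{\eta}^{\,-1}$,
and let $g_3,\dots,g_m$ be the commutators $[\gamma,P]$,
with $\gamma\in\{\xi,\eta\}$ and $P\in\mathcal{P}$, in some order.
These are words in $x$ and $y$ which depend only on $\mathcal{P}$.

\begin{lemma}
Assume that $(1)$ holds.
\begin{enumerate}[\rm(a)]
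\item If $j$ commutes with $g_1,\dots,g_{i-1}$
and $[j,g_i]$ is central in $V$ then $[j,g_i]=1$.
\item The element $j$ commutes with $g_1,\dots,g_m$ if
$[\xi,\overline\xi]=[\eta,\overline\eta]=1$ and $g_3=\dots=g_m=1$.
\item If $j$ commutes with $g_1,\dots,g_m$ then
$\mathcal{P}$ maps into $\zeta_2N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=g_i$ and $\kappa=[j,g]=(g^j)^{-1}g$.
For (a) it suffices to show that $\kappa^{21}=1$ and
$\overline\kappa=\kappa^{-1}$,
since a central element also satisfies $\overline\kappa=\kappa$.

If $i\leq2$ then $g=\gamma\overline\gamma^{\,-1}$, with $\gamma=\xi$ or $\eta$.
Hence $g^j=\overline\gamma^{\,-1}\gamma$ and
\[
\kappa=[\gamma,\overline\gamma^{\,-1}].
\]
This formula gives (b).
If $\kappa$ is central then $\kappa=[\gamma,\overline\gamma]^{-1}$,
and so $\overline\kappa=\kappa^{-1}$.
Also $\kappa^{21}=1$, since $\gamma^{21}$ is central.

Suppose next that $i\geq3$, so that $g=[\gamma,P]\in{N}$.
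By the formula above, $\xi$ commutes with $\overline\xi$ and
$\eta$ commutes with $\overline\eta$.
Since $\xi$ and $\overline\eta$ are powers of $x$ they commute,
and hence so do $\overline\xi$ and $\eta$.
Thus $\overline{N}$ centralizes $N$.
As $g^j\in\overline{N}$ and $\kappa$ is central,
$g=g^j\kappa$ is central in $N$.
Therefore $g^r=[\gamma^{-1},P^{-1}]=g$ and $g^{21}=[\gamma^{21},P]=1$.
Hence $\kappa=\overline{g}^{\,-1}g$.
Since $g$ and $\overline{g}$ commute,
$\kappa^{21}=1$ and $\overline\kappa=\kappa^{-1}$.
This proves (a).

Under the hypothesis of (c) the last paragraph shows that
$[\xi,P]$ and $[\eta,P]$ are central in $N$, for all $P\in\mathcal{P}$.
This proves (c).
\end{proof}

\section{many relations from three}

In this section $z$ and $h$ are arbitrary letters.
They will become the elements of \S1 in the next section.
Define words in $z$ and $h$ by
\[
x=[z,h],\qquad y=x^h\qquad\text{and}\qquad r=zx^{-20}.
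\]
The words $g_i$ of \S2 are now words in $z$ and $h$.
Let $w_i=y^5g_iy^{-5}$, and let $W=W_-W_+^{-1}$, where
\[
W_-=w_1^{h^{-m}}w_2^{h^{1-m}}\cdots{w_m^{h^{-1}}}\qquad\text{and}\qquad
W_+=w_1^{h^{m-1}}w_2^{h^{m-2}}\cdots{w_m}.
\]
A pair $(z,h)$ of elements of a group is {\it admissible\/} if
\[
z^2=1,\qquad[r,h]=1,\qquad
\text{and $[r,W]$ commutes with $z$ and $h$.}
\]

The second condition is a disguised Baumslag--Solitar relation.
(Relators of this form are studied in \cite{WZ}.)
It makes the conjugates of $x$ by powers of $h$ into a chain of
elements with common powers.
Each $w_i$ occurs twice in $W$, once towards each end of the chain,
and we shall remove these occurrences in pairs, working inwards.

\begin{lemma}
If $(z,h)$ is admissible then $r$, $x$ and $y$ satisfy $(1)$,
and $j$ commutes with $g_1,\dots,g_m$.
\end{lemma}

\begin{proof}
Since $z^2=1$ we have $z^h=zx$, and $z$ inverts $x$.
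Hence $r^2=1$ and $r$ inverts $x$.
The equation $r^h=r$ reads $zxy^{-20}=zx^{-20}$, and so $x^{21}=y^{20}$.
Let $x_n=x^{h^n}$, so that $x_0=x$ and $x_1=y$.
Since $r$ commutes with $h$ it inverts every $x_n$, and so (1) holds.
Moreover $x_n^{21}=x_{n+1}^{20}$ for all $n$, and therefore
\begin{equation}
x_n^{21^d}=x_{n+1}^{20\cdot21^{d-1}}=\dots=x_{n+d}^{20^d}
\qquad\text{for all }d\geq1.
\end{equation}

The commutator $[r,w_i]$ lies in $V$, and is conjugate in $V$ to $[j,g_i]$.
Assume that $r$ commutes with $w_1,\dots,w_{i-1}$, and let $w=w_i$.
By Lemma 4(a) and induction,
it suffices to show that $[r,w]$ is central in $V$.

Let $\varepsilon=[r,W]$.
Then $r^{W_-}=r^{W_+}\varepsilon$,
and $\varepsilon$ is central in $\langle{z,h}\rangle$.
The first $i-1$ factors of $W_-$ and of $W_+$ commute with $r$.
Thus, on setting $k=m+1-i$, we have
\begin{equation}
r^{pp_1}=r^{qq_1}\varepsilon,
\end{equation}
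where
\[
p=w^{h^{-k}}\in\langle{x_{-k},x_{1-k}}\rangle,\qquad
q=w^{h^{k-1}}\in\langle{x_{k-1},x_k}\rangle,
\]
and where the products $p_1$ and $q_1$ of the remaining factors lie in
$\langle{x_{1-k},\dots,x_{k-1}}\rangle$.
Let $d=2k-1$.

By (2), the element $\lambda=x_{1-k}^{21^d}$ is a power of
each of $x_{1-k},\dots,x_k$.
Hence it commutes with $p_1$, $q$ and $q_1$, and is inverted by $r$.
The right hand side of (3) therefore inverts $\lambda$,
and so $r^p$ inverts $\lambda$.
On conjugating by $h^k$ we see that $r^w$ inverts $y^{21^d}$.
Since $r$ does so too, $[r,w]=r^{-1}r^w$ commutes with $y^{21^d}$.
It also commutes with $y^{20}$, which is central in $V$.
Hence it commutes with $y$.

Similarly, $x_{k-1}^{20^d}$ is a power of each of $x_{-k},\dots,x_{k-1}$,
and so commutes with $p$, $p_1$ and $q_1$.
It is inverted by the left hand side of (3), and hence by $r^q$.
On conjugating by $h^{1-k}$ we see that $r^w$ inverts $x^{20^d}$.
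Thus $[r,w]$ commutes with $x^{20^d}$ and with $x^{21}$, and hence with $x$.
\end{proof}

It remains to check that these relations do not force too much collapse.

\begin{theorem}
There is a group $\Lambda$ with elements $z_0$ of order $2$
and $h_0$ of infinite order such that
\begin{enumerate}[\rm(a)]
\item $r(z_0,h_0)$ commutes with $h_0$ and with $W(z_0,h_0)$; and
\item if $H$ is generated by an admissible pair $(z,h)$,
and there is a homomorphism $H\to\Lambda$ which sends $z$ to $z_0$
and $h$ to $h_0$, then $G$ embeds in $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\alpha$ be the involution which interchanges the factors of $Q\times{Q}$,
let $\beta$ generate a cyclic group of order 20, and let
\[
V_0=\big(((Q\times{Q})\rtimes\langle\alpha\rangle)
*_{\alpha=\beta^{10}}\langle\beta\rangle\big)\times\mathbb{Z}.
\]
The elements $x_*=((\xi_0,\eta_0^5),20)$ and $y_*=(\beta,21)$
have infinite order, and $x_*^{21}=y_*^{20}=(1,420)$.
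There is an involution $r_*$ of $V_0$ which acts as $\iota\times\iota$
on $Q\times{Q}$, fixes $\alpha$, and inverts $\beta$ and
the factor $\mathbb{Z}$.
It inverts $x_*$ and $y_*$.
Thus $\langle{x_*,r_*}\rangle$ and $\langle{y_*,r_*}\rangle$
are infinite dihedral subgroups of $V_0\rtimes\langle{r_*}\rangle$,
and we may form the HNN extension
\[
\Lambda=\langle{V_0\rtimes\langle{r_*}\rangle,~h_0}\mid
x_*^{h_0}=y_*,~r_*^{h_0}=r_*\rangle.
\]
Let $z_0=r_*x_*^{20}$.
Then $z_0$ has order 2, and $z_0^{h_0}=r_*y_*^{20}=z_0x_*$.
Hence the words $x$, $y$ and $r$ take the values $x_*$, $y_*$ and $r_*$
at $(z_0,h_0)$.
The values of $\xi$ and $\eta$ are
\[
((\xi_0,1),140)\qquad\text{and}\qquad((\eta_0,1),60).
\]
These lie in $(Q\times1)\times\mathbb{Z}$,
while the values of $\overline\xi$ and $\overline\eta$ lie in
$(1\times{Q})\times\mathbb{Z}$.
Each $P\in\mathcal{P}$ takes its value in the central factor $\mathbb{Z}$,
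and so $g_3,\dots,g_m$ take the value 1.
By Lemma 4(b), $r_*$ commutes with the values of all the $w_i$.
As it also commutes with $h_0$, this proves (a).

Let $H$ be as in (b), and let $N=\langle\xi,\eta\rangle\leq{H}$.
By Lemmas 5 and 4(c), $r$ induces $\iota$ on $N$,
the elements $\xi^3$ and $\eta^7$ are central in $N$,
and $\mathcal{P}$ maps into $\zeta_2N$.
The homomorphism $H\to\Lambda$ carries $N$ into $(Q\times1)\times\mathbb{Z}$.
Its composite with the projection to $Q$ sends $\xi$ to $\xi_0$
and $\eta$ to $\eta_0$.
Hence $G$ embeds in $N$, by Lemma 3.
\end{proof}

\section{the knot}

We now return to the groups $A$ and $B$ and the elements $z\in{A}$ and
$\Delta,h\in{B}$ of \S1.
By Lemma 1, applied to $\tau_73_1$ and $\tau_33_1$,
\[
\Gamma=(A*B)/\ncl{v(uz)^{-1}}
\]
is the group of a 2-knot with meridian $u$.
Let $x$, $r$ and $W$ be the values of the words of \S3 at $(z,h)$, and let
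\[
X=x^{-10}\Delta{W}x^{10},\qquad D=u^{28}u_1^{28}u^{28}\qquad\text{and}\qquad
Y=XDX^{-1}u^{-10}.
\]
Apply Lemma 1 again, taking $K_2$ to be the trivial knot,
with meridian $s$, and $w=[s,Y]$.
We obtain a 2-knot $K_0$ with meridian $s$ and group
\[
\pi{K_0}=\langle\Gamma,s\mid s^Y=su\rangle.
\]

\begin{theorem}
The group $O=\pi{K_0}/\ncl{s^2}$ contains a copy of $G$.
\end{theorem}

\begin{proof}
We shall verify the two hypotheses of Theorem 6(b) for the subgroup
$H=\langle{z,h}\rangle$ of $O$.

\smallskip
{\it The pair $(z,h)$ is admissible.}
All calculations in this part take place in $O$.
We know that $z^2=1$, and that $v=uz$ commutes with $z$ and $h$.
Hence $v$ centralizes $H$, and $v^7$ commutes with $X$.

Let $\rho=u^{28}$ and $\rho_1=u_1^{28}$.
Then $\rho=v^{28}$, and so $\rho$ commutes with $X$.
On the other hand $\rho=uu^{27}$ and $\rho_1=u_1u^{27}$,
where $u^{27}$ is central in $A$.
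Therefore
\[
D=\rho\rho_1\rho=\rho_1\rho\rho_1\qquad\text{and}\qquad
D^2=(uu_1u)^2u^{162}=zu^{168}.
\]

Since $su$ is conjugate to $s$ we have $(su)^2=1$, and so $s$ inverts $u$.
Conjugating the relation $s^Y=su$ by $u^{10}$ gives $s^{XDX^{-1}}=su^{21}$.
On setting $\sigma=s^X$, this becomes
\begin{equation}
\sigma^D=\sigma\,(u^{21})^X.
\end{equation}
As $X$ commutes with $\rho$, the element $\sigma$ inverts $\rho$,
while $(u^{21})^X$ commutes with $\rho$.
By (4), $\sigma^D$ inverts $\rho$,
and so $\sigma$ inverts $D\rho{D^{-1}}=\rho_1$.
Hence $\sigma$ inverts $D$, and $\sigma^D=\sigma{D^2}$.
Comparison with (4) gives $(u^{21})^X=zu^{168}$.
Since $u^{21}=v^{21}z$ and $u^{168}=v^{168}$, we conclude that
\[
z^X=z\varepsilon,\qquad\text{where }\varepsilon=v^{147}.
\]
Now $r=z^{x^{-10}}$, since $z$ inverts $x$, and $\varepsilon$ centralizes $H$.
Thus the last equation is equivalent to
\begin{equation}
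r^{\Delta{W}}=r\varepsilon.
\end{equation}

By (5), $r^\Delta=r^{W^{-1}}\varepsilon$ commutes with $v$.
Hence $r$ commutes with $\Delta{v}\Delta^{-1}=v_1$, as well as with $v$.
Therefore it commutes with $\Delta$ and with $h$.
Equation (5) now says that $[r,W]=\varepsilon$, which centralizes $H$.
Thus $(z,h)$ is admissible.

\smallskip
{\it There is a homomorphism $H\to\Lambda$ sending $(z,h)$ to $(z_0,h_0)$.}
We shall embed $\Lambda$ in a larger group, by three amalgamations,
and map all of $O$ to that group.

Let $\omega$, $\omega_1$ and $\Delta_0$ be the images of
$v$, $v_1$ and $\Delta$ in $B_0$, and let $r_*=r(z_0,h_0)$.
By Lemma 2, $\omega_1\notin\langle\omega\rangle$ and
$\langle\Delta_0^2,\omega\rangle\cong{Z\times{Z/7Z}}$.
By Theorem 6, $\langle{h_0,r_*}\rangle\cong{Z\times{Z/2Z}}$.
Thus we may form
\[
E_1=(\Lambda\times\langle\omega\rangle)
*_{\langle{h_0}\rangle\times\langle{r_*}\rangle\times\langle\omega\rangle}
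(B_0\times\langle{r_*}\rangle),\qquad\text{where }h_0=\Delta_0^2,
\]
and then
\[
E_2=(E_1\times\langle\theta\rangle)*_C(S\times\langle\omega\rangle),
\qquad\text{where }z_0=-I.
\]
Here $C=\langle{z_0}\rangle\times\langle\omega\rangle\times\langle\theta\rangle$
is cyclic of order 42.
Define homomorphisms $\phi:A\to{S\times\langle\omega\rangle}$ and
$\phi:B\to{B_0\times\langle\theta\rangle}$ by
\[
\phi(u)=z_0\omega\theta,\quad\phi(u_1)=z_0\omega\theta_1,\quad
\phi(v)=\omega\theta,\quad\phi(v_1)=\omega_1\theta.
\]
Then $\phi(z)=(\theta\theta_1\theta)^2=z_0$, and so $\phi(uz)=\phi(v)$.
Thus we have a homomorphism $\phi:\Gamma\to{E_2}$. It satisfies
\[
\phi(\Delta)=\Delta_0,\quad\phi(h)=h_0,\quad\phi(u^{21})=z_0
\quad\text{and}\quad\phi(D)=\theta\theta_1\theta.
\]

Let $X_0=\phi(X)$.
This lies in $E_1$, and so commutes with $\theta$.
It also commutes with $z_0$, since $r_*=z_0^{\phi(x)^{-10}}$
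commutes with $\Delta_0$ and $\phi(W)$.
Since $\Lambda$ centralizes $\omega$ and $\omega^{\Delta_0}=\omega_1$,
the element $\omega^{X_0}$ is conjugate to $\omega_1$
by an element of $\Lambda$, and does not lie in $\langle\omega\rangle$.
Hence
\[
U=\phi(u)^{X_0}=z_0\theta\omega^{X_0}
\]
generates a subgroup of order 42 in $E_1\times\langle\theta\rangle$
which meets $C$ in $\langle{z_0\theta}\rangle$.
The subgroup $S$ of the other factor of $E_2$
also meets $C$ in $\langle{z_0\theta}\rangle$.
By the normal form theorem for amalgamated products,
\[
J=\langle{U,S}\rangle\cong\langle{U}\rangle*_{\langle{z_0\theta}\rangle}S.
\]
Inversion on $\langle{U}\rangle$ agrees on $\langle{z_0\theta}\rangle$
with the involution of $S$ which inverts $\theta$ and $\theta_1$.
Together they define an involution $\sigma_0$ of $J$. Let
\[
E_3=E_2*_J(J\rtimes\langle\sigma_0\rangle)\qquad\text{and}\qquad
s_0=X_0\sigma_0X_0^{-1}.
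\]
Then $s_0^2=1$, and $s_0$ inverts $\phi(u)$.
Since $\sigma_0$ inverts $\phi(D)$ we have
$\sigma_0^{\phi(D)}=\sigma_0z_0$.
Therefore
\[
s_0^{\phi(XDX^{-1})}=s_0z_0=s_0\phi(u)^{21},
\qquad\text{and so}\qquad s_0^{\phi(Y)}=s_0\phi(u).
\]
Thus $\phi$ extends to a homomorphism $O\to{E_3}$ with $\phi(s)=s_0$.
Since $\Lambda$ is a subgroup of $E_3$,
the restriction of $\phi$ to $H$ is the required homomorphism.
\end{proof}

Two more applications of Lemma 1 give our main result.
The first already produces a universal 2-knot group.
The second makes universality persist in the branched covers.

\begin{theorem}
There is a smooth $2$-knot $K$ in the standard $4$-sphere whose group
$\pi$ contains a copy of every finitely presentable group.
Moreover, $K$ may be chosen so that $\pi'$ is perfect and so that,
if $t$ is a meridian, the image of $\pi'$ in $\pi/\ncl{t^q}$
is universal for every $q\geq2$.
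\end{theorem}

\begin{proof}
Let $\widehat{A}$ be another copy of $\pi\tau_33_1$,
with meridian $\mu$ and central involution $\widehat{z}$.
The meridian $s$ has order exactly 2 in $O$, since $O/O'\cong{Z/2Z}$.
By Lemma 1, applied to $K_0$ and $\tau_33_1$ with $w=\widehat{z}$,
the amalgamated product
\[
\nu=O*_{s=\widehat{z}}\widehat{A}
\]
is the group of a 2-knot with meridian $\mu$.
It contains $G$, by Theorem 7, and so is universal.

Choose $g\in{G}\leq{O}$ of infinite order.
Since $\langle{g}\rangle$ and $\langle\mu\rangle$ meet
the amalgamated subgroup trivially,
$\{g,g\mu\}$ is a basis for a free subgroup of $\nu$.
Apply Lemma 1 once more, taking $K_2$ to be the trivial knot,
with meridian $t$, and $w=[g,t]$.
We obtain a 2-knot $K$ with meridian $t$ and group
\[
\pi=\langle\nu,t\mid g^t=g\mu\rangle.
\]

Let $q\geq2$, and let $F(q)$ be the free group with basis
$\{e_i\mid{i\in{Z/qZ}}\}$.
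Form $F(q)\rtimes{Z/qZ}$, where a generator $t_q$ of $Z/qZ$ acts by
$e_i^{t_q}=e_{i+1}$.
Amalgamate this group with $\nu$ along a free group of rank 2,
by setting $e_0=g$ and $e_1=g\mu$.
There is a homomorphism from $\pi/\ncl{t^q}$ to the amalgam
which is the identity on $\nu$ and sends $t$ to $t_q$.
Hence $\nu$ embeds in $\pi/\ncl{t^q}$, and so also in $\pi$.

Killing $\nu$ in $\pi$ leaves an infinite cyclic group,
and so $\pi'$ is the normal closure of $\nu$,
or equivalently of $\mu$.
In particular the image of $\pi'$ in $\pi/\ncl{t^q}$ contains $G$.
Since $G$ is perfect we have $g\in\pi''$.
Therefore $\mu=g^{-1}g^t\in\pi''$, and so $\pi'=\pi''$.
\end{proof}

\section{subgroups, branched covers and knotted surfaces}

In this section $K$ is the knot of Theorem 8,
with group $\pi$ and meridian $t$.

\begin{cor}
A finitely generated group is a subgroup of a $2$-knot group
if and only if it is recursively presentable.
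\end{cor}

\begin{proof}
Knot groups are finitely presentable, and
a finitely generated group embeds in a finitely presentable group
if and only if it is recursively presentable \cite{Hig}.
\end{proof}

In particular, the single group $\pi$ contains every finite group,
free abelian groups of every finite rank,
and the group of every $n$-knot, for all $n$.

\begin{cor}
For each $q\geq2$ the $q$-fold cyclic cover of $S^4$ branched over $K$
is a smooth homology $4$-sphere with universal fundamental group.
\end{cor}

\begin{proof}
The cover is a closed orientable 4-manifold with Euler characteristic 2.
Its fundamental group is the image of $\pi'$ in $\pi/\ncl{t^q}$,
which is perfect and universal.
By Poincar\'e duality it is a homology sphere.
\end{proof}

The $q$-twist spin of $K$ is a fibred 3-knot whose fibre is
this branched cover, punctured once \cite{Ze}.
Thus it has universal group,
and is an example of the kind asked for in \S4 of \cite{Hi10}.

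\begin{cor}
If $\Sigma$ is a closed connected surface smoothly embedded in $S^4$,
orientable or not, then the group of $\Sigma\#K$ is universal.
\end{cor}

\begin{proof}
A meridian of $\Sigma$ is nontrivial in
$H_1(S^4\setminus\Sigma;\mathbb{F}_2)$,
and so generates a subgroup $Z/qZ$ of $\pi_1(S^4\setminus\Sigma)$,
where $q=0$ or $q\geq2$.
By Van Kampen's Theorem, the group of $\Sigma\#K$ is
$\pi_1(S^4\setminus\Sigma)*_{Z/qZ}(\pi/\ncl{t^q})$.
\end{proof}

We note also that a universal group has unsolvable word problem,
so that the statements of \cite{GGS} which are conditional on
the existence of such a 2-knot group apply.

Some special classes of 2-knots must be, or are likely to be, excluded
from Theorem 8.
The group of a fibred 2-knot is never universal \cite{Hi10}.
The group of a ribbon 2-knot is the fundamental group of
a subcomplex of a contractible 2-complex.
If Whitehead's asphericity conjecture holds then it is torsion-free,
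and so is not universal.
Our argument depends on elements of order 2 throughout.
Does every torsion-free finitely presentable group
embed in a torsion-free 2-knot group?

The copy of $G$ that we have found lies in the commutator subgroup.
Which high-dimensional knot groups embed in 2-knot groups
by homomorphisms which induce isomorphisms on abelianization?
Which of them are retracts of 2-knot groups?

\begin{thebibliography}{99}

\bibitem{BDM} Baumslag, G., Dyer, E. and Miller, C.F., III.
On the integral homology of finitely presented groups,
Topology 22 (1983), 27--46.

\bibitem{GGS} Gonz\'alez-Acu\~na, F., Gordon, C.McA. and Simon, J.
Unsolvable problems about higher-dimensional knots and related groups,
Enseign. Math. (2) 56 (2010), 143--171.

\bibitem{Go} Gordon, C.McA. Decision problems for surfaces in the 4-sphere,
abstract of a lecture, University of Texas at Austin, 2 December 2024.

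\bibitem{Hig} Higman, G. Subgroups of finitely presented groups,
Proc. Roy. Soc. London Ser. A 262 (1961), 455--475.

\bibitem{HNN} Higman, G., Neumann, B.H. and Neumann, H.
Embedding theorems for groups,
J. London Math. Soc. 24 (1949), 247--254.

\bibitem{Hi02} Hillman, J.A. {\it Four-Manifolds, Geometries and Knots},
Geometry and Topology Monographs, vol. 5 (2002).

\bibitem{Hi10} Hillman, J.A. The groups of fibred 2-knots,
arXiv:1004.3827.

\bibitem{JKRS} Joseph, J., Klug, M., Ruppik, B. and Schwartz, H.
Unknotting numbers of 2-spheres in the 4-sphere,
arXiv:2007.13244.

\bibitem{JP} Joseph, J. and Pongtanapaisan, P.
Bridge numbers and meridional ranks of knotted surfaces and welded knots,
arXiv:2111.09233.

\bibitem{Ka83} Kanenobu, T. Groups of higher dimensional satellite knots,
J. Pure Appl. Algebra 28 (1983), 179--188.

\bibitem{Ka96} Kanenobu, T. Weak unknotting number of a composite 2-knot,
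J. Knot Theory Ramifications 5 (1996), 161--166.

\bibitem{Ke} Kervaire, M.A. Les n{\oe}uds de dimensions sup\'erieures,
Bull. Soc. Math. France 93 (1965), 225--271.

\bibitem{Mi} Milnor, J.W. On the 3-dimensional Brieskorn manifolds $M(p,q,r)$,
in {\it Knots, Groups and $3$-Manifolds},
Ann. of Math. Studies 84, Princeton University Press (1975), 175--225.

\bibitem{Ne} Neumann, P.M.
The SQ-universality of some finitely presented groups,
J. Austral. Math. Soc. 16 (1973), 1--6.

\bibitem{WZ} Wang, K. and Zhang, Q.
Commutator relators of one-relator groups do not force Hopficity,
residual finiteness, or automaticity,
arXiv:2607.21493.

\bibitem{Ze} Zeeman, E.C. Twisting spun knots,
Trans. Amer. Math. Soc. 115 (1965), 471--495.

\end{thebibliography}
\end{document}
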